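# The Exact Price of Collusion-Resilience in Transaction Fee Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Roughgarden and Shi proved that, with finite block size $k$, no transaction fee mechanism is incentive compatible for users (UIC), incentive compatible for the miner (MIC), and exactly resilient to the coalition of the miner and all users. We determine how large the failure must be. With $n$ users, the coalition can multiply its surplus by

$$1+\frac1{k+1}+\dots+\frac1n ,$$

and this factor is optimal. The lower bound needs no symmetry assumption, and it holds even if MIC is relaxed by any constant factor. For values in $[1,h]$ we show that a constant fraction of the optimal welfare is achievable, for any number of users, with blocks of size $\Theta(\log^* h)$ and no smaller. Finally, we strengthen the impossibility theorem for OCA-proofness and identify two relaxations under which it fails.

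## 1. Previous results

Roughgarden [R] asked whether a transaction fee mechanism (TFM) can be UIC, MIC and resilient to collusion. Chung and Shi [CS] ruled this out for coalitions of the miner and one user. For the coalition of the miner and *all* users, the best results I know of are the following. Terms are defined in Section 2.

* **Chung, Roughgarden and Shi [CRS].** No nontrivial, weakly symmetric TFM with finite block size is UIC, MIC and global SCP. No truthful one is UIC, MIC and OCA-proof. Weak symmetry means that identities are used only to break ties. Appendix B of their extended version proves the first statement for unbounded values even when the allocation rule is enforced.
* **Gafni and Yaish [GY].** For $k=1$, they independently proved impossibility for deterministic and for scale-invariant mechanisms. They also bounded by $0.842$ the efficiency of any randomized mechanism that has all three properties exactly.
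* **Ganesh, Thomas and Weinberg [GTW].** With bounded values and an enforced randomized allocation rule, exact global collusion-resilience is feasible with a finite block.

These impossibility results assume *exact* collusion-resilience. They leave open whether some UIC and MIC mechanism limits the coalition's gain to one percent.

If all payments are burned, welfare equals user surplus. Hartline and Roughgarden [HR] showed that the gap between user surplus and optimal welfare is $\Theta(1+\log(n/k))$; see [GH, ESS, E] for refinements. Their bound does not apply to a general TFM, because payments to the miner count as welfare. Revenue limits under shill bidding are known when the seller side keeps the payments [CWS]. In a TFM, partial burning can make fake bids costly, so a different argument is needed.

## 2. Model and new results

### 2.1 Model

We follow [CRS]. Each user has one transaction, with a value in $V=[0,\infty)$ or $V=[1,h]$. A TFM prescribes a bidding rule. It is *truthful* if bids lie in $V$ and the rule is to bid one's value. All rules may be randomized and are measurable.

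Payments and miner revenue are nonnegative. Revenue is at most the total payment, and the difference is *burned*. An honest user pays at most her value if confirmed, and nothing otherwise.

Bids carry identities from an infinite set, and the rules may depend on these arbitrarily. Identities are pseudonyms: strategic players can bid under any identity that no honest user is using. The rules cannot tell a fake bid, which has value $0$, from a real one.

We consider two models.

* **Plain model.** The miner builds any block of at most $k$ real or fake bids. The chain computes confirmations, payments and revenue from the block. As in the revelation principle of [CRS], the miner may attach metadata to bids. Allowing this only strengthens our lower bounds, and we say when a construction uses it.
* **Enforced model.** The miner may censor bids and add fake ones. A trusted party then runs the mechanism with its own coins and confirms at most $k$ bids. This is the model of [GY] and of [CRS, Appendix B].

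**UIC** means that, with an honest miner, the bidding rule is a dominant strategy, also against deviations that use fake bids. For $\beta\ge1$, **$\beta$-MIC** means that on every bid vector, no deviation gives the miner more than $\beta$ times her honest expected revenue, net of the payments of her fake bids. MIC is $1$-MIC.

Let $\mathrm{SW}(v)$ be the expected total utility of the users and the miner under honest play. It equals the confirmed value minus the burn. A TFM is *nontrivial* if honest play sometimes confirms a user.

A strategy of the coalition of the miner and all users determines a pair $(y,q)$. Here $y_i$ is the probability that user $i$'s transaction is confirmed, and $q\ge0$ is the expected burn. Put

$$W(v)=\sup_{(y,q)}\ \langle y,v\rangle-q .$$

The available pairs do not depend on $v$. The coalition can permute its users, ignore some, or replace real transactions by fake ones. Hence $W$ is convex, Lipschitz and symmetric, and it does not decrease when users are added.

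**Global SCP** means $\mathrm{SW}=W$. **OCA-proofness** means that for some function $\sigma$ with $\sigma(z)\le z$, the value $W(v)$ is attained when each user bids $\sigma(v_i)$ and the miner is honest.

Write $v_{(j)}$ for the $j$-th largest entry of $v$, or $0$ if there is none. Let $\mathrm{OPT}_m(v)=\sum_{j\le m}v_{(j)}$ and $\mathrm{OPT}=\mathrm{OPT}_k$. Then $\mathrm{SW}\le W\le \mathrm{OPT}$. For $n\ge k$ put

$$A(n,k)=1+\sum_{j=k+1}^n\frac1j .$$

### 2.2 Results

The **collusion factor** $R_n$ of a TFM is the infimum of those $R\ge1$ for which there is a constant $C$ with $W\le R\cdot\mathrm{SW}+C$ on all $n$-user profiles. Global SCP implies $R_n=1$.

**Theorem 1.** Let $V=[0,\infty)$ and let $\beta\ge1$ be any constant. Consider a nontrivial TFM, truthful or not, that is UIC and $\beta$-MIC.

* **(a)** In the plain model, $R_n\ge A(n,k)$ for every $n\ge k$.
* **(b)** In the enforced model, $\liminf_{n\to\infty}R_n/\ln n\ge1$.
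* **(c)** In either model, if $n\ge k$ and $\mathrm{OPT}\le R\cdot \mathrm{SW}+C$ on all $n$-user profiles, then $R\ge A(n,k)$.

All three bounds are tight. A single truthful, UIC and MIC mechanism has $\mathrm{OPT}\le A(n,k)\,\mathrm{SW}$ for every $n\ge k$. In the plain model it uses metadata.

The global SCP theorem of [CRS] already follows from (a) with $n=k+1$ and $\beta=1$. Part (c) assumes no collusion-resilience at all. For $k=1$ it bounds efficiency by $2/3$ with two users, and by about $1/\ln n$ with $n$ users.

For bounded values, let $T_0=1$, $T_{i+1}=e^{T_i}$, and $\log^*h=\min\{i:T_i\ge h\}$. Say that a TFM has *welfare factor* $\Gamma$ if $\mathrm{OPT}\le\Gamma\cdot\mathrm{SW}$ on all profiles with at most $n$ users. We allow $n=\infty$.

**Theorem 2.** Let $V=[1,h]$ with $h>1$, and put

$$\Lambda=\max\Big\{0,\ \ln\frac{\min(n,\log^*h)}{k}\Big\}.$$

* **(a)** In either model, every UIC and MIC mechanism has $\Gamma\ge\Lambda-\ln(1+\Lambda)-5$.
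* **(b)** In the enforced model, some truthful, UIC and MIC mechanism has $\Gamma\le\Lambda+18$.
* **(c)** In the plain model without metadata, if $k\ge2\log^*h+1$, some truthful, UIC and MIC mechanism has $\Gamma\le26$ for any number of users.

So in both models, the smallest block size that permits factor $26$ for any number of users is $\Theta(\log^*h)$. For $h\le10^{10^6}$, nine slots suffice. Since $W\le\mathrm{OPT}$, parts (b) and (c) also bound the gain from collusion.

**Theorem 3.** Let $V=[0,\infty)$.

* **(a)** In the plain model, no nontrivial truthful TFM is UIC, MIC and OCA-proof. This holds without symmetry, and even if each user may have her own independently randomized single-bid strategy $\sigma_i$, not necessarily individually rational.
* **(b)** For every $\varepsilon\in(0,1)$, there is a truthful, UIC and MIC mechanism in the plain model with metadata in which bidding $\sigma(z)=\varepsilon z$ yields welfare at least $(1-\varepsilon)\mathrm{OPT}$.
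* **(c)** In the enforced model, there is a nontrivial truthful TFM that is UIC, MIC and exactly OCA-proof.

Part (a) strengthens Theorem 1.1 of [CRS]. Parts (b) and (c) show that Theorem 1 has no analogue for OCA-proofness.

**What is borrowed.** The exponential distribution in Lemma 7 and the idea of the all-burn mechanism come from [HR], and I claim no novelty for them. Theorem 3(a) adapts the induction of [CRS]. Theorem 3(c) uses a randomized position auction, a format used in [GTW], and adds a compression of unbounded values. The main new ingredients are the revenue bound in Section 3 and the mechanism in Section 5.2.

## 3. UIC and MIC force the miner's revenue to be small

We show that there are scales at which the miner earns almost nothing. First we find a large crowd of bids whose revenue is tiny compared with its *smallest* bid. Some members of the crowd are rarely confirmed, so the miner can cheaply replace them by any smaller bids. She can then censor the rest of the crowd. Hence those smaller bids cannot generate much revenue either.

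### 3.1 Averaging over identities

Fix a UIC and $\beta$-MIC mechanism in either model. Let $s\le k$ be the supremum, over all profiles, of the expected number of users confirmed under honest play.

Fix an integer $N$ and a set $J$ of $N+1$ identities. Given a multiset of at most $N$ values, assign them distinct identities from $J$ uniformly at random and let everyone play honestly. Let $\mu(B)$ be the expected revenue on the multiset $B$. Let $x(z\mid B)$ and $p(z\mid B)$ be the confirmation probability and expected payment of a user with value $z$ when the other values are $B$. Put $u(z\mid B)=z\,x(z\mid B)-p(z\mid B)$.

The following properties hold for each assignment of identities, and so they hold on average.

**(P1)** The function $x(\cdot\mid B)$ is nondecreasing, $0\le p(z\mid B)\le z\,x(z\mid B)$, and

$$u(z'\mid B)-u(z\mid B)=\int_z^{z'}x(w\mid B)\,dw .$$

This is individual rationality together with Myerson's lemma [M], which applies because a user can imitate any other value.

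**(P2)** $\sum_{z\in B}x(z\mid B-z)\le s$.

**(P3)** $\mu(\emptyset)=0$. If $B\subseteq B'$, then

$$\mu(B)\le\beta\mu(B'),\qquad \mu(B+z)\le\beta\mu(B')+p(z\mid B).$$

Indeed, a miner facing $B'$ can censor $B'\setminus B$, optionally simulate a user of value $z$ under an unused identity of $J$, and then act honestly.

By (P1), $(u/z)'=p/z^2$ almost everywhere, and $0\le u/z\le1$. So for every interval $[z_1,z_2]\subseteq V$ with $z_1>0$,

$$\int_{z_1}^{z_2}\frac{p(z\mid B)}{z}\,\frac{dz}{z}\le1. \tag{1}$$

### 3.2 The revenue bound

For $K\ge1$, define $D_0=1$ and $D_{j+1}=D_j\,e^{KD_j}$.

**Lemma 4 (a cheap crowd).** Suppose $t_0>0$ and $[t_0,t_0D_N]\subseteq V$. There are $t\ge t_0$ and a multiset $G$ of $N$ values in $[t,t_0D_N]$ with $\mu(G)\le\beta^NNt/K$.

*Proof.* We build nested intervals $I_0\supseteq\dots\supseteq I_N$, where the endpoints of $I_j$ have ratio $D_{N-j}$. Start with $I_0=[t_0,t_0D_N]$.

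At step $j$, put $D=D_{N-j}$ and write $I_{j-1}=[\ell,\ell De^{KD}]$. The subinterval $[\ell D,\ell De^{KD}]$ has logarithmic length $KD$. By (1), it contains a point $g_j$ with

$$p(g_j\mid g_1,\dots,g_{j-1})\le \frac{g_j}{KD}.$$

Set $I_j=[g_j/D,\,g_j]\subseteq I_{j-1}$.

The last interval is a single point $t$. Since $t\in I_j$, we have $g_j\ge t$ and $p(g_j\mid g_1,\dots,g_{j-1})\le t/K$ for every $j$. By (P3),

$$\mu(g_1,\dots,g_j)\le\beta\,\mu(g_1,\dots,g_{j-1})+t/K .$$

Iterating gives the claim for $G=\{g_1,\dots,g_N\}$. ∎

**Lemma 5 (replacement).** Let $t$ be as in Lemma 4 and let $n\le N$. Every profile $v$ of $n$ values in $V\cap[0,t]$ satisfies

$$\mu(v)\le\beta^{n+1}\left(\frac{\beta^NNt}{K}+\frac{k}{N-n+1}\sum_{i=1}^n v_i\right).$$

*Proof.* Start from $B_0=G$ and replace members of $G$ by $v_1,\dots,v_n$, one at a time.

Before step $j$, the multiset $B_{j-1}$ still contains at least $N-n+1$ members of $G$. By (P2), one of them, $g$, has $x(g\mid B_{j-1}-g)\le k/(N-n+1)$. Put $B_j=B_{j-1}-g+v_j$.

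Since $v_j\le t\le g$, (P1) gives $p(v_j\mid B_{j-1}-g)\le kv_j/(N-n+1)$. By (P3),

$$\mu(B_j)\le\beta\mu(B_{j-1})+\frac{kv_j}{N-n+1}.$$

Finally $v\subseteq B_n$, so $\mu(v)\le\beta\mu(B_n)$. Combine these inequalities with Lemma 4. ∎

**Corollary 6.** Let $V=[0,\infty)$. For all $n$ and all $\eta,t_0>0$, there are a finite identity set $J$ and a scale $t\ge t_0$ such that $\mu(v)\le\eta t$ for all $v\in[0,t]^n$.

*Proof.* In Lemma 5, choose first $N$ and then $K$ large enough. ∎

## 4. Proof of Theorem 1

### 4.1 Lower bounds

**Lemma 7.** Let $\ell=\min V$ and $v_i=\ell+\lambda\min(\xi_i,M)$, where $\xi_1,\dots,\xi_n$ are independent standard exponentials and $\ell+\lambda M\in V$. Then the expected total utility of the users is at most $(\ell+\lambda)s$. For $m\le n$,

$$\mathbb E\,\mathrm{OPT}_m(v)\ge\lambda\big(mA(n,m)-ne^{-M}\big).$$

*Proof.* Condition on the values of the other users. By (P1), $u(\ell)\le\ell\,x(\ell)\le \ell\,x(v_i)$, and

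$$\mathbb E\,[u(v_i)-u(\ell)]=\int_\ell^{\ell+\lambda M}x(z)\,e^{-(z-\ell)/\lambda}\,dz\le\lambda\,\mathbb E\,x(v_i).$$

Sum over the users and apply (P2).

By memorylessness, $\mathbb E[\xi_{(j)}-\xi_{(j+1)}]=1/j$ for $j\le n$. Thus

$$\mathbb E\,\mathrm{OPT}_m(\xi)=\sum_{j\le n}\frac{\min(j,m)}j=mA(n,m).$$

Truncating at $M$ loses at most $ne^{-M}$ in expectation. ∎

Now let $V=[0,\infty)$. Suppose that $m\le n$, $\theta>0$, and $\theta\,\mathrm{OPT}_m\le R\cdot\mathrm{SW}+C$ on all $n$-user profiles. We claim that

$$R\ge\frac{\theta m}{s}\,A(n,m). \tag{2}$$

Take $J$ and $t$ from Corollary 6, and apply Lemma 7 with $\lambda=t/M$. Averaging over values and identities gives

$$\theta\big(mA(n,m)-ne^{-M}\big)\le R(s+\eta M)+CM/t .$$

Let $t_0\to\infty$ and $\eta\to0$, and then $M\to\infty$. This proves (2).

**Part (c)** is (2) with $\theta=1$ and $m=k$, since $s\le k$.

**Part (a).** Fix $\delta\in(0,s)$. At some profile, honest play confirms more than $s-\delta$ users in expectation. So some fixed block has finite expected burn $q$ and confirmation probabilities $y_1\ge\dots\ge y_k\ge0$ whose sum exceeds $s-\delta$.

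On any profile $v$, the coalition can build this block with its $j$-th most valuable transaction in position $j$. By Chebyshev's sum inequality,

$$W(v)\ge\sum_{j\le k}y_jv_{(j)}-q\ge\frac{s-\delta}{k}\,\mathrm{OPT}_k(v)-q .$$

Now (2) gives $R_n\ge(1-\delta/s)A(n,k)$. Let $\delta\to0$.

**Part (b).** Take a profile, with $m$ users say, at which honest play confirms more than $s-\delta$ users in expectation. The coalition can imitate this profile. As above, $W\ge\frac{s-\delta}{m}\mathrm{OPT}_m-q$ for a constant $q$. By (2), $R_n\ge(1-\delta/s)A(n,m)$ for all $n\ge m$. Let $n\to\infty$ and then $\delta\to0$. ∎

### 4.2 The matching mechanism

All our constructions break ties by a uniformly random order and use the following standard lemma.

**Lemma 8.** Let $\chi(z\mid B)\in[0,1]$ be nondecreasing in $z$ and nonincreasing when bids are added to $B$. Suppose the numbers $x_i=\chi(b_i\mid b_{-i})$ always sum to at most $k$. Then there is an individually rational, truthful, UIC rule that confirms at most $k$ bids, confirms bid $i$ with probability $x_i$, and charges it

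$$p_i=b_ix_i-\int_0^{b_i}\chi(z\mid b_{-i})\,dz$$

in expectation.

*Proof.* The polytope $\{x\in[0,1]^n:\sum x_i\le k\}$ has integral vertices, so the marginals $x_i$ can be realized. Charge a confirmed bid $p_i/x_i\in[0,b_i]$.

Suppose a user with value $v$ faces bids $B$ and adds fake bids $B'$. Fake bids pay nonnegative amounts. By monotonicity in $z$, her utility is at most $\int_0^v\chi(z\mid B+B')\,dz$, whatever she bids. This is at most $\int_0^v\chi(z\mid B)\,dz$, her honest utility. ∎

For $m\ge k$, the **rank rule of depth $m$** confirms the $j$-th highest bid with probability

$$a_j=\frac{\min(1,k/j)}{A(m,k)}\quad(j\le m),\qquad a_j=0\quad(j>m).$$

These probabilities sum to $k$. The rule charges the payments of Lemma 8 and burns them all, so it is MIC.

For a fixed tie-breaking order, the user of rank $i$ has utility $\sum_{j\ge i}a_j(v_{(j)}-v_{(j+1)})$. Therefore

$$\mathrm{SW}(v)=\sum_{j\le m}j\,a_j\,(v_{(j)}-v_{(j+1)})=\frac{\mathrm{OPT}(v)-k\,v_{(m+1)}}{A(m,k)}. \tag{3}$$

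When there are $n$ bids, use depth $m=\max(n,k)$. An extra bid can only increase a user's rank and the denominator $A(m,k)$, so Lemma 8 applies. By (3), $\mathrm{SW}=\mathrm{OPT}/A(n,k)$ for all $n\ge k$.

In the plain model, the miner samples the winners and includes them, with their prices as metadata. The chain confirms them and burns the stated prices, capped at the bids. Every block gives revenue zero, so MIC holds. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Throughout this section, $V=[1,h]$ and $L=\log^*h\ge1$.

### 5.1 The lower bound

If $\Lambda<6$ there is nothing to prove, so assume $\Lambda\ge6$. Put

$$\nu=\min(n,L)=ke^\Lambda,\qquad N=\lfloor\nu/3\rfloor,\qquad n'=\lfloor N/\Lambda\rfloor,\qquad K=t_0=N^3 .$$

Then $N\ge\nu/4\ge3k\Lambda$, and $k\le n'\le n$.

We first check that Lemma 4 applies. The numbers $Y_j=2KD_j$ satisfy $Y_0=2N^3\le T_N$ and $Y_{j+1}=Y_je^{Y_j/2}\le e^{Y_j}$. Since $2N<L$,

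$$t_0D_N\le Y_N\le T_{2N}<h .$$

Let $t\in[N^3,h]$ be the scale from Lemma 4. Draw $n'$ values as in Lemma 7, with $M=N$ and $\lambda=t/(N+1)\ge N$. They lie in $[1,t]$. By Lemma 5 with $\beta=1$,

$$\mathbb E\,\mu(v)\le\frac{2\lambda}{N}+\frac{kn'(1+\lambda)}{N-n'}\le\frac{2\lambda}{N}+\frac{k(1+\lambda)}{\Lambda-1}.$$

Adding the users' utility, which is at most $k(1+\lambda)$, gives

$$\mathbb E\,\mathrm{SW}\le k\lambda\Big(1+\frac3N\Big)\frac{\Lambda}{\Lambda-1}\le k\lambda\,\frac{\Lambda+1}{\Lambda-1}.$$

On the other hand, $n'e^{-N}\le1$, so Lemma 7 gives

$$\mathbb E\,\mathrm{OPT}\ge k\lambda\big(A(n',k)-1\big)\ge k\lambda\ln\frac{n'+1}{k+1}\ge k\lambda\big(\Lambda-\ln(8\Lambda)\big).$$

Hence $\Gamma\ge\Lambda-\ln(8\Lambda)-2\ge\Lambda-\ln(1+\Lambda)-5$. This proves (a). ∎

### 5.2 A mechanism that pays the miner

The rank rule loses the term $k\,v_{(m+1)}$ in (3). We recover it as miner revenue.

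**Proposition 9.** Let $m\ge\max(k,2L)$. In the enforced model there is a truthful, UIC and MIC mechanism with expected revenue at least $k\,b_{(m)}/16$ on every bid vector $b$. Once ties are broken, it depends only on the $m+1$ highest bids.

*Proof.* The revenue will be proportional to $\max_j c_jb_{(j)}$. The weights $c_j$ climb a tower for $L$ steps and then grow quadratically.

**Weights.** Put $r=m-L+1>m/2$ and $c_0=0$. Define

$$c_j=T_{L-j}^{-2}\quad(1\le j\le L),\qquad c_j=(j-L+1)^2\quad(L\le j\le m).$$

The increments $d_j=c_j-c_{j-1}$ are positive and nondecreasing. Indeed, for $1\le j\le L$ we have $c_{j+1}\ge2c_j$, so $d_{j+1}\ge c_j\ge d_j$. For $j>L$ we have $d_j=2(j-L)+1$.

Let $\theta_j=1/c_j$ for $1\le j\le m$, and let $\theta_0=h/c_1$. Then $\theta_m<\dots<\theta_1<\theta_0$. Define a nonincreasing step function by $d(w)=d_j$ on $(\theta_j,\theta_{j-1}]$ and $d(w)=d_m$ on $[0,\theta_m]$.

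Set $\varphi(y)=0$ for $y<\theta_m$, and

$$\varphi(y)=d_m+\int_{\theta_m}^y\frac{d(w)}{w}\,dw\qquad(\theta_m\le y\le\theta_0).$$

Let $\psi(y)=y\varphi(y)-\int_0^y\varphi$, a nondecreasing function. For $y\ge\theta_m$ we have $\psi(y)=\int_0^yd(w)\,dw$, because the two sides agree at $\theta_m$ and have the same derivative. Hence

$$\psi(y)\ge d_j\,y\qquad\text{for }y\in[\theta_j,\theta_{j-1}]. \tag{4}$$

**The function $\varphi$ is at most $8r$.** Its maximum is

$$\varphi(\theta_0)=d_m+d_1\ln h+\sum_{j=2}^md_j\ln\frac{c_j}{c_{j-1}} .$$

We bound the terms in three groups.

* We have $d_m=2r-1$.
* We have $d_1\ln h\le1/T_{L-1}$, and for $2\le j\le L$ the $j$-th summand is at most $2/T_{L-j}$. Since $T_i\ge2^i$, these terms total at most $4$.
* For $j=L-1+i$ with $2\le i\le r$, the summand is $2(2i-1)\ln\frac{i}{i-1}\le\frac{2(2i-1)}{i-1}\le6$.

So $\varphi\le(2r-1)+4+6(r-1)<8r$.

**The mechanism.** Put

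$$\gamma=\frac{k}{8rm},\qquad F(B)=\max_{1\le j\le m}c_jB_{(j)},\qquad f(B)=\max\{F(B),c_1\}.$$

Both $F$ and $f$ are nondecreasing when bids are added, and they agree on nonempty $B$. For $z\in[0,h]$ define

$$\chi(z\mid B)=\gamma\,\varphi\!\left(\frac{z}{f(B)}\right)\cdot\Pr[\,z\text{ is among the top }m\text{ bids of }B+z\,].$$

The argument of $\varphi$ is at most $\theta_0$, and $\gamma\varphi\le k/m\le1$. So the hypotheses of Lemma 8 hold. We use its payments, which makes the mechanism UIC. The miner's expected revenue is defined to be $\gamma F(b)$. It satisfies

$$\gamma F(b)\ge\gamma r^2b_{(m)}\ge k\,b_{(m)}/16 .$$

It remains to prove MIC and to check that the payments cover this revenue.

**A payment bound.** Fix a nonempty bid vector $b$ and a tie-breaking order. Let $j$ attain the maximum in $F(b)$, and put $z=b_{(j)}$. We claim that each of the top $j$ bids pays at least $\gamma d_jz$ in expectation.

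Let $i$ be one of these bids, and write $f=f(b_{-i})$. Since $f\le F(b)=c_jz$, we have $z/f\ge\theta_j$. If $j\ge2$, then $b_{-i}$ contains $j-1$ bids that are at least $z$. So $f\ge c_{j-1}z$, that is, $z/f\le\theta_{j-1}$. If $j=1$, then $z/f\le\theta_0$ holds automatically.

For the fixed order, bid $i$'s confirmation probability at an amount $w$ is at most $\gamma\varphi(w/f)$, with equality at $w=b_i$. By (4),

$$p_i\ge\gamma f\,\psi(b_i/f)\ge\gamma f\,\psi(z/f)\ge\gamma d_jz .$$

**MIC.** Suppose the real bids are $B$, and the miner submits a nonempty vector $b$ made of some of them and some fake bids. Take $j$ and $z$ as above, and suppose that $l$ of the top $j$ bids are fake. Then $B$ contains $j-l$ bids that are at least $z$. Since the increments are nondecreasing,

$$F(B)\ge c_{j-l}\,z\ge(c_j-l\,d_j)\,z .$$

So the miner's net utility is at most $\gamma c_jz-l\gamma d_jz\le\gamma F(B)$. This holds for every tie-breaking order, and hence on average.

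**Budget.** The total expected payment is at least $\gamma jd_jz\ge\gamma c_jz=\gamma F(b)$. Give the miner the fraction $\gamma F(b)/\sum_ip_i$ of the realized payments, and burn the rest. ∎

### 5.3 The upper bounds

Let $m\ge\max(k,2L)$ and $A=A(m,k)$. Run the rank rule of depth $m$ with probability $A/(A+16)$, and the mechanism of Proposition 9 otherwise. The mixture is UIC and MIC. Welfare is at least revenue, so by (3),

$$\mathrm{SW}\ge\frac{\mathrm{OPT}-k\,v_{(m+1)}}{A+16}+\frac{k\,v_{(m)}}{A+16}\ge\frac{\mathrm{OPT}}{A+16}. \tag{5}$$

**Part (b).** If $n\le L$, the mechanism of Section 4.2 has factor at most $1+\Lambda$. Otherwise use (5) with $m=\max(k,2L)$. Then $A+16\le17+\ln(m/k)\le\Lambda+18$.

**Part (c).** The miner includes the $k$ highest bids, breaking ties at random. The chain runs the mixture on the block, with capacity $k-1$ and depth $m=k-1$.

The mixture depends only on the top $m+1=k$ bids. So honest play has the same expected outcome as running the mixture on all bids. Every block the miner could build is also a deviation available to her in the enforced model. Hence UIC and MIC carry over.

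Finally, $k\ge3$, so (5) with $A=1$ gives

$$\mathrm{SW}\ge\frac{\mathrm{OPT}_{k-1}}{17}\ge\frac{k-1}{17k}\,\mathrm{OPT}\ge\frac{\mathrm{OPT}}{26}. \qquad ∎$$

## 6. Proof of Theorem 3

### 6.1 Part (a)

Suppose such a mechanism and strategies $\sigma_i$ exist. Call play according to the $\sigma_i$, with an honest miner, *reference play*. Fix users $1,\dots,k+1$.

Any pair $(y,q)$ that attains $W(v)$ has the following three properties.

1. **If $k$ users have values strictly above $v_j$, then $y_j=0$.** Any block that contains $j$'s transaction omits one of theirs. If $y_j>0$, substituting that transaction for $j$'s would increase welfare.
2. **There is a constant $z_0>0$ such that $y_j>0$ whenever $v_j>z_0$ is the unique largest value.** By nontriviality, $W(v)>0$ once some value is large enough. Then some $y_i$ is positive. If $y_j=0$, exchanging $i$ and $j$ would increase welfare.
3. **$W(v)\le W(v_{-j})+v_jy_j$.** Replace $j$'s transaction by a fake one.

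**Step 1: the strategies are deterministic and increasing at most large values.** Reference play attains $W$ in expectation, so almost every realization of its bids attains $W$.

Fix $j$ and $z_0<z<z'$. Give the other $k$ users a value strictly between $z$ and $z'$. By properties 1 and 2 and Fubini's theorem, there is a fixed bid vector of the others against which, almost surely, the bid $\sigma_j(z)$ has confirmation probability zero and the bid $\sigma_j(z')$ has positive confirmation probability. By UIC, confirmation probability is monotone in the bid. So $\sigma_j(z)<\sigma_j(z')$ almost surely.

The open intervals $(\operatorname{ess\,inf}\sigma_j(z),\operatorname{ess\,sup}\sigma_j(z))$, for $z>z_0$, are therefore pairwise disjoint. All but countably many of them are empty. So there is a set $Z$, containing all but countably many points of $(z_0,\infty)$, on which every $\sigma_j$ is deterministic and strictly increasing.

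Write $z^m$ for $m$ copies of $z$. Let $w_m(z)=W(z^m)$, a convex function, with $w_0=0$. Choose $b\in Z$ at which every $\sigma_j|_Z$ is continuous and $w_1,\dots,w_k$ are differentiable.

A block holds at most $k$ transactions, so $w_k(b)=w_{k+1}(b)$. We will show, for $1\le m\le k$, that

$$w_m(b)=w_{k+1}(b)\quad\Longrightarrow\quad w_{m-1}(b)=w_m(b). \tag{6}$$

Downward induction then gives $w_1(b)=0$, which contradicts $b>z_0$.

**Step 2: compare two profiles.** Assume the hypothesis of (6). Fix $z'<z<b$ in $Z$. For $i\le m$ put $\tau_i=\sigma_i(b)$ and $v^\varepsilon_i=b-\varepsilon\tau_i$. Let $\varepsilon\downarrow0$ along a sequence for which every $v_i^\varepsilon$ lies in $Z$ and exceeds $z$.

Let $(y^\varepsilon,q^\varepsilon)$ be the reference outcome at $v^\varepsilon$. Let $(\hat y^\varepsilon,\hat q^\varepsilon)$ be the reference outcome at $(v^\varepsilon,z^{k+1-m})$. Both sequences are bounded, so we may assume that they converge, to $(y,q)$ and $(\hat y,\hat q)$.

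Each limit defines an affine function that is at most $W$ everywhere and equals $W$ at the limiting profile. Evaluating the second one at $b^{k+1}$ gives

$$w_{k+1}(b)\ge W(b^m,z^{k+1-m})+(b-z)\sum_{j>m}\hat y_j\ge w_m(b)+(b-z)\sum_{j>m}\hat y_j .$$

So $\hat y_j=0$ for $j>m$, and both limits support the $m$-user function $W$ at $b^m$. Since $w_m$ is differentiable at $b$,

$$q=\hat q=b\,w_m'(b)-w_m(b).$$

Moreover,

$$w_m(b)-\varepsilon\langle\hat y,\tau\rangle\le W(v^\varepsilon)=\langle y^\varepsilon,v^\varepsilon\rangle-q^\varepsilon\le w_m(b)-\varepsilon\langle y^\varepsilon,\tau\rangle .$$

Hence $\langle y,\tau\rangle\le\langle\hat y,\tau\rangle$.

**Step 3: apply MIC.** In the larger profile, property 1 shows that a user $i\le m$ would be unconfirmed if she bid $\sigma_i(z')$. By Myerson's lemma, she pays at least $\sigma_i(z')\hat y_i^\varepsilon$.

Let $p_i^\varepsilon$ be her payment in the smaller profile. A miner facing the smaller profile can inject the remaining bids of the larger one. So MIC gives

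$$\sum_{i\le m}p_i^\varepsilon-q^\varepsilon\ge\sum_{i\le m}\sigma_i(z')\hat y_i^\varepsilon-\hat q^\varepsilon .$$

Put $u_i^\varepsilon=\sigma_i(v_i^\varepsilon)y_i^\varepsilon-p_i^\varepsilon\ge0$. By Step 2,

$$\limsup_{\varepsilon\to0}\sum_{i\le m}u_i^\varepsilon\le\eta,\qquad\text{where }\eta=\sum_{i\le m}\big(\tau_i-\sigma_i(z')\big).$$

Now fix $\zeta<b$ in $Z$. By Myerson's lemma, $u_m^\varepsilon$ is the integral of user $m$'s confirmation probability over bids up to $\sigma_m(v_m^\varepsilon)$. So for small $\varepsilon$, reference play at $(v_1^\varepsilon,\dots,v_{m-1}^\varepsilon,\zeta)$ confirms her with probability at most $u_m^\varepsilon/(\sigma_m(v_m^\varepsilon)-\sigma_m(\zeta))$.

Apply property 3 and let $\varepsilon\to0$:

$$W(b^{m-1},\zeta)\le w_{m-1}(b)+\frac{\zeta\,\eta}{\tau_m-\sigma_m(\zeta)} .$$

Let $z'\uparrow b$, so that $\eta\to0$. Then let $\zeta\uparrow b$. This gives $w_m(b)\le w_{m-1}(b)$, which proves (6). ∎

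### 6.2 Part (b)

Confirm the top $k$ bids and charge each the $(k+1)$-st bid, supplied as metadata. Burn all payments. This mechanism is UIC by Lemma 8, and it is MIC because revenue is always zero. Under $\sigma(z)=\varepsilon z$, its welfare is $\mathrm{OPT}-\varepsilon k\,v_{(k+1)}\ge(1-\varepsilon)\mathrm{OPT}$. ∎

### 6.3 Part (c)

Fix $\varepsilon\in(0,\frac12]$ and a reserve $\rho>0$. Put

$$a_j=1-\varepsilon\quad(j\le k),\qquad a_j=\frac{\varepsilon k^2}{j(j-1)}\quad(j>k),\qquad\kappa=\frac{k+1}{\varepsilon},\qquad\Delta=\frac\rho\kappa .$$

The $a_j$ are nonincreasing and sum to $k$. They also satisfy

$$j(a_j-a_{j+1})\le\kappa\,a_{j+1}. \tag{7}$$

Indeed, the ratio $j(a_j-a_{j+1})/a_{j+1}$ is $0$ for $j<k$, at most $\kappa$ for $j=k$, and $2j/(j-1)\le4\le\kappa$ for $j>k$.

**The mechanism.** Ignore bids below $\rho$, and cap all other bids at $\rho+\Delta$. Confirm the $j$-th highest capped bid with probability $a_j$, and charge the payments of Lemma 8. This is UIC, and each confirmed bid pays at least $\rho$. Burn $\rho$ per confirmed bid and give the rest to the miner.

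**MIC.** Fix a tie-breaking order. Let $n(w)$ be the number of capped bids above $w$. A bid of rank $j$ and capped amount $z$ pays $\rho a_j+\int_\rho^z(a_j-a_{n(w)})\,dw$ in expectation. So the revenue is

$$\int_\rho^{\rho+\Delta}\Phi(n(w))\,dw,\qquad\text{where }\Phi(n)=\sum_{j\le n}(a_j-a_n).$$

By (7), $0\le\Phi(n+1)-\Phi(n)\le\kappa a_{n+1}$. In particular, censoring never increases revenue.

Now add the miner's fake bids in order of rank, best first, so that each enters at its final rank $j$. Such a bid changes $n(w)$ only where previously $n(w)\ge j-1$. So it adds at most $\Delta\kappa a_j=\rho a_j$ to the revenue. It pays at least $\rho a_j$. Averaging over orders gives MIC.

**OCA-proofness.** Under any coalition strategy, distinct transactions receive distinct ranks, and each confirmation burns $\rho$. So

$$W(v)\le\sum_ja_j\max(v_{(j)}-\rho,0).$$

Define $\sigma(z)=z$ for $z<\rho$, and

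$$\sigma(z)=\rho+\frac{\Delta\,(z-\rho)}{\Delta+z-\rho}\qquad(z\ge\rho).$$

This function is strictly increasing, satisfies $\sigma(z)\le z$, and stays below the cap. So bidding according to $\sigma$ attains the bound on $W$. The resulting welfare is at least $(1-\varepsilon)(\mathrm{OPT}-k\rho)$. ∎

## 7. What remains open

Theorem 2 leaves an additive gap of $\ln(1+\Lambda)+O(1)$ in the enforced model. It does not determine the best factor in the plain model when $k\le2\log^*h$. The constant $26$ has not been optimized. Exact tightness in Theorem 1(a) is proved only with metadata.
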